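\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\ASL}{\mathrm{ASL}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
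\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title{Primitive Counterexamples to Malle's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Malle's conjecture fails for infinitely many primitive permutation groups, over every number field that does not contain $\zeta_3$. The extensions being counted have no intermediate fields, so the failure cannot be attributed to a subfield. We also classify the solvable primitive groups for which the corrected exponent of $\log X$ proposed by Wang differs from Malle's. For every one of them we prove the lower bound predicted by Wang, up to a power of $\log\log X$, and thereby disprove Malle's prediction. The smallest examples have degree $729$.
\end{abstract}

\noindent\textbf{Key words.} Malle's conjecture, primitive group, roots of unity, embedding problem, Selmer group

\section{Introduction}
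\subsection{Malle's Conjecture and Its Corrections}
Let $k$ be a number field and $G\subset S_n$ a transitive group. A continuous surjection $\psi:G_k\to G$ determines an extension of $k$ of degree $n$. We write $\Disc(\psi)$ for the norm of its relative discriminant, and $N_k(G,X)$ for the number of $\psi$ with $\Disc(\psi)\le X$.

\begin{conjecture}[Malle \cite{Mal02,Mal04}]\label{conj:malle}
There is a constant $c>0$ such that
\[
N_k(G,X)\sim c\,X^{1/a(G)}(\log X)^{b_M(G,k)-1}.
\]
\end{conjecture}

\noindent The constants are recalled in Section \ref{sec:b}. Kl\"uners \cite{Klu05} found that $b_M$ is too small for $C_3\wr C_2\subset S_6$, because too many sextic fields contain $\Q(\zeta_3)$. T\"urkelli \cite{Tur} proposed a larger exponent $b_T$. Wang \cite{Wan} showed that $b_T$ is too large for $C_3\wr C_4\subset S_{12}$, and proposed a third exponent, which we call $b_W$. It takes into account only those cyclotomic fields that embed into a $G$-extension.

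For the discriminant ordering, the known counterexamples come from a cyclotomic subfield of the degree $n$ field itself; see the account in \cite[\S1.3]{LS}. Their groups are therefore imprimitive. The examples for the product of ramified primes in \cite{KP,Wan} also fix a cyclotomic field, and in each case the excess is found by counting abelian extensions of a fixed field.

This leaves open whether Malle's original statement holds for primitive $G$, where the extensions have no intermediate field. We show that it does not.

\subsection{Primitive Groups}
Let $W=\F_3^2$. The group $\AGL_2(\F_3)\wr S_m$ acts on $V=W^m$ by applying an affine map to each coordinate and then permuting the coordinates.

\begin{definition}\label{def:GB}
Let $B\subset S_m\times\{\pm1\}$ be a subgroup that is transitive on $\{1,\dots,m\}$. Let $G_B$ consist of the elements $(g_1,\dots,g_m;\sigma)\in\AGL_2(\F_3)\wr S_m$ for which the linear parts of all the $g_i$ have the same determinant $e$, and $(\sigma,e)\in B$. Thus there is an exact sequence
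\[
1\to \ASL_2(\F_3)^m\to G_B\to B\to 1 .
\]
We write $\varepsilon$ for the character $e$, on $B$ and on $G_B$.
\end{definition}

The stabilizer $H_B$ of $0$ contains $\SL_2(\F_3)^m$. The $m$ copies of $W$ are non-isomorphic irreducible modules for this subgroup, and $H_B$ permutes them transitively. So $H_B$ is irreducible on $V$, and $G_B=V\rtimes H_B$ is primitive of degree $9^m$.

\begin{example}\label{exa:729}
Let $B=\{(\sigma,\operatorname{sgn}\sigma):\sigma\in S_3\}$. Then $G=G_B\subset S_{729}$ is primitive and solvable, of order $6^{10}$. Conjecture \ref{conj:malle} predicts $N_\Q(G,X)\sim cX^{1/324}\log X$, whereas
\[
N_\Q(G,X)\gg X^{1/324}(\log X)^2 .
\]
\end{example}

The fields responsible for this bound do not contain $\zeta_3$, but their Galois closures do. This is enough to separate a transvection from its inverse as a type of ramification. The extra logarithm agrees with the predictions of Wang and of Loughran--Santens \cite{LS}.

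To state the general result, put $i\sim i'$ if $i=i'$ or $((i\,i'),1)\in B$. This is a $B$-invariant equivalence relation on $\{1,\dots,m\}$, so its classes have a common size $j(B)$. The transpositions in $B$ generate $S_{j(B)}^{m/j(B)}$, so $j(B)\le4$ if $B$ is solvable. Let $\chi:G_k\to\{\pm1\}$ be the mod $3$ cyclotomic character.

\begin{theorem}\label{thm:main}
Let $k$ be a number field with $\zeta_3\notin k$. Let $m\ge3$ and $j(B)\le5$, and suppose that there is a surjection $\beta:G_k\to B$ with $\varepsilon\circ\beta=\chi$. Then $G=G_B$ has $a(G)=4\cdot9^{m-1}$, and the following hold.
\begin{enumerate}
\item If $j(B)=1$, then $b_M=2$, $b_W=b_T=3$, and
\[
N_k(G,X)\gg X^{1/a(G)}(\log X)^2 .
\]
\item If $j(B)\ge2$, then $b_M=3$, $b_W=b_T=4$, and for some $C=C(G,k)$,
\[
N_k(G,X)\gg X^{1/a(G)}(\log X)^3(\log\log X)^{-C}.
\]
\end{enumerate}
In particular, Conjecture \ref{conj:malle} is false for $(G,k)$.
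\end{theorem}

Example \ref{exa:729} is the case where $\beta$ comes from $x^3-2$. Over every $k$ with $\zeta_3\notin k$, the hypotheses hold for $B=C_m\times\{\pm1\}$ with $m\ge3$. They also hold for $B=A_m\times\{\pm1\}$ with $m\ge5$, which gives non-solvable primitive counterexamples.

Among solvable primitive groups, Theorem \ref{thm:main} covers every case in which Wang's conjecture departs from Malle's.

\begin{theorem}\label{thm:class}
Let $G$ be a solvable primitive group and $k$ a number field.
\begin{enumerate}
\item We have $b_T(G,k)>b_M(G,k)$ if and only if $\zeta_3\notin k$ and $G$ is permutation isomorphic to some $G_B$ with $m\ge3$ and $\varepsilon\ne1$. In particular $b_M=b_W=b_T$ in degree less than $729$.
\item If $b_W(G,k)\ne b_M(G,k)$, then $b_W(G,k)=b_M(G,k)+1$ and
\[
N_k(G,X)\gg X^{1/a(G)}(\log X)^{b_W(G,k)-1}(\log\log X)^{-C}.
\]
\end{enumerate}
\end{theorem}

These are lower bounds only. We do not prove a matching upper bound for any $G_B$, so Wang's conjecture remains open even for these groups.

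\subsection{The Method}
The elements of minimal index in $G_B$ generate a group containing $\ASL_2(\F_3)^m$, which has derived length four and is not nilpotent. None of them lies in an abelian normal subgroup. So the required fields cannot be produced by abelian twists of a fixed extension, as in \cite{Klu05,Alb,Wan}.

Instead we work over the degree $m$ field $M$ attached to $\beta$, and lift along
\[
\AGL_2(\F_3)\longrightarrow\GL_2(\F_3)\longrightarrow S_4\longrightarrow S_3 .
\]
Two of the three ramification types come from pure cubic extensions of $M$, and the third comes from quadratic twists in $\GL_2(\F_3)$. The two remaining layers, with kernels $\F_2^2$ and $\F_3^2$, must be crossed at a bounded cost in discriminant, although the fields below them vary. Theorem \ref{thm:embed} does this for \emph{every} pure cubic extension with suitable behaviour at $2$ and $3$, and it needs no bound on torsion in class groups.

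Several ingredients are borrowed. Kl\"uners \cite{Klu06} forces dihedral extensions to exist by allowing ramification at fixed primes. Alberts \cite{Alb} applies the Greenberg--Wiles formula to field counting. Central twisting is used by Kl\"uners--Malle \cite{KM}. Removing an obstruction by the Chevalley--Warning theorem is familiar from the proof of Shafarevich's theorem in \cite[IX.6]{NSW}. A closely related lower bound, for quartic $A_4$-fields, is due to Loughran--Paterson \cite{LP}. Elements of minimal index in general primitive groups are studied by Burness--Guralnick \cite{BG}.

Section \ref{sec:b} recalls the three $b$-constants. Section \ref{sec:count} computes them, carries out the counting, and proves Theorems \ref{thm:main} and \ref{thm:class}. Section \ref{sec:embed}, which is independent of Section \ref{sec:count}, solves the embedding problems.

\section*{Notation}
For a number field $M$, we write $G_M$ for its absolute Galois group, $D_M$ for the absolute value of its discriminant, and $r_M$ for the residue of $\zeta_M(s)$ at $s=1$. The inertia group at a finite place $w$ is $I_w$, and $\Nm$ is the absolute norm. Homomorphisms and cocycles of Galois groups are continuous. A transvection is a unipotent linear map $g$ such that $g-1$ has rank one.

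\section{Description of the $b$-constants}\label{sec:b}
The index of $g\in S_n$ is $\ind(g)=n-\#\{\text{cycles of }g\}$. It is the least number of transpositions with product $g$, so
\begin{equation}\label{eqn:subadd}
\ind(gh)\le\ind(g)+\ind(h).
\end{equation}
Put $a(G)=\min_{g\ne1}\ind(g)$, and call the elements attaining this value \emph{minimal}. If a prime $q$ divides the order of $g$, then $\ind(g^q)<\ind(g)$. Hence minimal elements have prime order. Let $d$ be the least common multiple of their orders, and view $\Delta=\Gal(k(\mu_d)/k)$ inside $(\mathbb Z/d\mathbb Z)^\times$.

\begin{definition}[\cite{Wan}]
Consider pairs of surjections $\pi:G\to\Lambda$ and $\phi:\Delta\to\Lambda$ onto the same group, such that $\Ker(\pi)$ contains a minimal element. Let $b(\pi,\phi)$ be the number of orbits of
\[
G(\pi,\phi)=\{(x,y)\in G\times\Delta:\pi(x)=\phi(y)\}
\]
on the minimal elements in $\Ker(\pi)$, where $(x,y)$ sends $g$ to $x^{-1}g^yx$.
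\begin{itemize}
\item $b_M(G,k)$ is the value of $b(\pi,\phi)$ for $\Lambda=1$.
\item $b_T(G,k)$ is the maximum of $b(\pi,\phi)$ over all pairs.
\item $b_W(G,k)$ is the maximum over the pairs for which some surjection $\psi:G_k\to G$ satisfies $\pi\circ\psi=\phi$.
\end{itemize}
\end{definition}

This finite description of $b_T$ is proved in \cite[\S2.2]{Wan}. We have $b_M\le b_W\le b_T$ whenever $G$ is a Galois group over $k$. By Shafarevich's theorem this applies to all solvable $G$.

\section{Computation of the $b$-constants}\label{sec:count}
\subsection{Group Constants}
Let $V$ be a vector space over $\F_p$ with $n$ elements, and let $g$ be an affine map of prime order $q$. If $g$ has no fixed point, then $\ind(g)=n(1-1/q)$. Otherwise $g$ is conjugate by a translation to a linear map, and for linear $g$ we have
\begin{equation}\label{eqn:index}
\ind(g)=n\Bigl(1-\frac1q\Bigr)\Bigl(1-\frac1t\Bigr),\qquad t=|(g-1)V|\ge q .
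\end{equation}
The inequality is clear if $q=p$. If $q\neq p$, it holds because $\langle g\rangle$ acts freely on the nonzero vectors of $(g-1)V$. For $p=3$ these formulas give the following list.

\begin{lemma}\label{lem:small}
Let $p=3$. Up to conjugation by translations, the affine maps of prime order and index at most $4n/9$ are:
\begin{itemize}
\item linear involutions with $\dim(g-1)V=1$, of index $n/3$;
\item linear involutions with $\dim(g-1)V=2$, of index $4n/9$;
\item transvections, of index $4n/9$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:transv}
Let $G=W^m\rtimes H$, where $\SL_2(\F_3)^m\subset H\subset\GL_2(\F_3)\wr S_m$ and $H$ is transitive on the coordinates. Let $\mathcal T$ be the set of $G$-conjugates of transvections in $H$. Then $\mathcal T$ is a single orbit under conjugation and inversion together.

If $\pi:G\to\{\pm1\}$ is a character, the action $g\mapsto x^{-1}g^{\pi(x)}x$ has at most two orbits on $\mathcal T$. It has two exactly when, for suitable bases of the $m$ planes, $G=G_B$ for some $B$ and $\pi=\varepsilon$.
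\end{lemma}

\begin{proof}
Write $W_i$ for the $i$-th plane. A transvection in $H$ preserves every $W_i$ and is nontrivial on only one of them. There it has the form $x\mapsto x+\omega(x,v)v$, where $v\ne0$ and $\omega$ is one of the two nonzero alternating forms on $W_i$. The pair $(i,\omega)$ determines, and is determined by, the conjugacy class under $\ASL_2(\F_3)^m$. Inversion replaces $\omega$ by $-\omega$. This proves the first statement.

The group $\ASL_2(\F_3)^m$ is generated by elements of order $3$, so it lies in $\Ker(\pi)$. The twisted orbits on $\mathcal T$ therefore correspond to the orbits of $H$ on the pairs $(i,\omega)$ under
\[
h\cdot(i,\omega)=(h(i),\pi(h)h_*\omega).
\]
Each orbit contains a pair with any given $i$, so there are at most two orbits. There are two exactly when we can choose forms $\omega_i$ with $h_*\omega_i=\pi(h)\omega_{h(i)}$ for all $h$ and $i$. In bases where $\omega_i=\det$, this says that every block of $h$ has determinant $\pi(h)$. Since $H\supset\SL_2(\F_3)^m$, that is the stated condition.
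\end{proof}

\begin{lemma}\label{lem:constants}
Suppose that $m\ge3$, $\varepsilon\ne1$ and $\zeta_3\notin k$. Then $a(G_B)=4\cdot9^{m-1}$. Moreover $b_M(G_B,k)$ is $2$ if $j(B)=1$ and is $3$ otherwise, and
\[
b_T(G_B,k)=b(\varepsilon,\chi)=b_M(G_B,k)+1 .
\]
\end{lemma}

\begin{proof}
Each $h\in H_B$ multiplies the symplectic form $\det\oplus\dots\oplus\det$ on $V$ by $\varepsilon(h)$. Let $h$ be an involution. If $\varepsilon(h)=-1$, both eigenspaces are isotropic, so $\dim(h-1)V=m\ge3$. If $\varepsilon(h)=1$, both are nondegenerate, so $\dim(h-1)V$ is even. By Lemma \ref{lem:small}, we get $a(G_B)=4n/9$ and $d=6$, and all minimal elements lie in $\Ker(\varepsilon)$.

An involution with $\varepsilon(h)=1$ and $\dim(h-1)V=2$ either is $-1$ on one plane or interchanges two planes, and it is the identity on the remaining planes. Those of the first kind form one conjugacy class. Those of the second kind exist if and only if $j(B)\ge2$. They then also form one class: the transpositions in $B$ are conjugate in $B$, and two such involutions interchanging the same planes are conjugate under $\SL_2(\F_3)^m$.

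The group $\Delta$ acts trivially on involutions, and every $G(\pi,\phi)$ surjects onto $G$. So a class of involutions contributes at most one orbit to any $b(\pi,\phi)$. Lemma \ref{lem:transv} accounts for the elements of order $3$.
\end{proof}

\begin{proposition}\label{prop:class}
Let $G$ be solvable and primitive, and suppose that $b(\pi,\phi)>b_M(G,k)$. Then $\zeta_3\notin k$ and $\phi=\chi$, and $(G,\pi)$ is isomorphic to $(G_B,\varepsilon)$ for some $B$ with $m\ge3$.
\end{proposition}

\begin{proof}
Write $G=V\rtimes H$, where $V$ is an $\F_p$-vector space and $H\subset\GL(V)$ is irreducible.

\emph{Step 1: a transvection over $\F_3$ is minimal.}
The $(G\times\Delta)$-orbit of some minimal element $g$, of prime order $q$, splits into several orbits under $G(\pi,\phi)$. Hence the image of $G(\pi,\phi)$ in $G\times\Gal(k(\mu_q)/k)$ is a proper subgroup. It surjects onto both factors. By Goursat's lemma, $G$ has a quotient of prime order $s$ with $s\mid q-1$.

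An element of order $s$ has index at most $n(1-1/s)$, and therefore so does $g$. Thus $g$ has a fixed point, and we may take $g\in H$. By \eqref{eqn:index} we have $(1-1/q)^2\le1-1/s$, which gives $s>q/2$. So $s=q-1$, that is, $q=3$ and $s=2$. Using \eqref{eqn:index} again, $t\in\{3,4\}$.

Suppose that $t=4$, so that $\ind(g)=n/2$. Since $H\neq1$ is irreducible, $V=[V,H]$ lies in the commutator subgroup of $G$. Hence $H$ has even order. An involution in $H$ fixes $0$, so its index is less than $n/2$, a contradiction. Therefore $t=p=3$ and $g$ is a transvection. Lemma \ref{lem:small} now gives $d\mid6$. As $\phi$ is nontrivial, $\zeta_3\notin k$ and $\phi=\chi$.

\emph{Step 2: the structure of $H$.}
Let $R\trianglelefteq H$ be generated by the transvections in $H$. By Clifford's theorem, $V=W_1\oplus\dots\oplus W_m$ with each $W_i$ irreducible for $R$. No $W_i$ is trivial, since $V^R$ is a proper $H$-invariant subspace. A transvection is nontrivial on exactly one summand. Hence $R=\prod R_i$, where $R_i\subset\GL(W_i)$ is irreducible and generated by transvections.

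McLaughlin's theorem \cite{McL} says that over a prime field of odd order such a group is $\SL(W_i)$ or a full symplectic group. Solvability forces $\dim W_i=2$ and $R_i=\SL(W_i)$. The $W_i$ are non-isomorphic $R$-modules, so $H$ permutes them, and it does so transitively.

Only the orbit $\mathcal T$ can split. Lemma \ref{lem:transv} therefore identifies $(G,\pi)$ with some $(G_B,\varepsilon)$.

\emph{Step 3: $m\ge3$.}
Suppose that $m\le2$, and choose $(\sigma,-1)\in B$. Its lift $h$ with all blocks equal to $\operatorname{diag}(-1,1)$ is an involution with $\dim(h-1)V=m$. If $m=1$, then $h$ has smaller index than a transvection, contrary to Step 1. If $m=2$, then $h$ is minimal and lies outside $\Ker(\pi)$. Its class is lost in $b(\pi,\phi)$, while only one orbit is gained from $\mathcal T$. This gives $b(\pi,\phi)\le b_M$, a contradiction.
\end{proof}

\begin{example}
Let $B=\{(\sigma,\operatorname{sgn}\sigma):\sigma\in C_5\rtimes C_4\subset S_5\}$. Then $\varepsilon$ is the only quadratic character of $G_B$, and it factors through $C_4$. As in Wang's example $C_3\wr C_4$, the field $\Q(\zeta_3)$ lies in no cyclic quartic field. So $b_M=b_W=2$ and $b_T=3$ over $\Q$. Thus the two corrections can also disagree for a primitive group. We do not determine the true exponent in this case.
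\end{example}

\subsection{Field Counting: A Fixed Quotient}
For the rest of this section, $G=G_B$ is as in Theorem \ref{thm:main} and $a=a(G)$. In this subsection $\beta:G_k\to B$ is any surjection with $\varepsilon\circ\beta=\chi$. Let $M/k$ be the degree $m$ extension fixed by the stabilizer of $1$, and let $v_0\nmid6$ be a prime of $k$ that splits completely in $M$. Constants may depend on $k$, $m$ and $v_0$, but not on $\beta$ or $M$.

\begin{proposition}\label{prop:fiber}
Suppose that $Y$ is sufficiently large and $D_M\le Y^{1/4000}$. Then there are $\gg r_M^3\,Y(\log Y)^2$ surjections $\psi:G_k\to G$ that lift $\beta$ and satisfy $\Disc(\psi)\ll(D_MY)^a$.
\end{proposition}

We begin with a criterion for surjectivity. It applies to $A=\ASL_2(\F_3)$ and to $A=S_j$.

\begin{lemma}\label{lem:goursat}
Let $A\trianglelefteq\tilde A$ be finite groups such that $A^{\mathrm{ab}}$ has prime order and $A$ has no nontrivial perfect quotient. Let $E\subset\tilde A\wr S_m$ be transitive on the coordinates, and suppose that the stabilizer of the first coordinate projects onto a subgroup of $\tilde A$ containing $A$. Let $I\subset A^m$ be a normal subgroup of $E$. If some element of $I$ has exactly one nontrivial coordinate in $(A^{\mathrm{ab}})^m$, then $I=A^m$.
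\end{lemma}

\begin{proof}
By conjugation, $I$ surjects onto $(A^{\mathrm{ab}})^m$. Its projection to each factor is then a normal subgroup of $A$ with perfect quotient, so it is $A$.

Suppose inductively that $I$ surjects onto the first $i-1$ factors. If it does not surject onto the first $i$, Goursat's lemma gives nontrivial quotients of $A^{i-1}$ and of $A$ that are identified on $I$. We may take these quotients to be abelian. This contradicts surjectivity onto $(A^{\mathrm{ab}})^m$.
\end{proof}

Let $S$ be the set of places of $M$ above $2$, $3$, $v_0$ and $\infty$. Let $J$ be the id\`ele group of $M$, and put $U=\prod_{w\notin S}\mathcal O_w^\times$. For $\ell\in\{2,3\}$ define
\[
\mathcal C_\ell=J/M^\times J^\ell U,\qquad
\mathcal K_\ell=(M^\times\cap J^\ell U)/M^{\times\ell}.
\]
We regard ideals prime to $S$ as elements of $J/U$. If $x\in J/U$ is trivial in $\mathcal C_\ell$, then exactly $|\mathcal K_\ell|$ elements of $M^\times/M^{\times\ell}$ are congruent to $x$ modulo $J^\ell U$.

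The group $\prod_{w\in S}M_w^\times/M_w^{\times\ell}$ has bounded order, so $|\mathcal C_\ell|\ll|\Cl_M[\ell]|$. On the other hand, at least $|\Cl_M[\ell]|$ classes in $M^\times/M^{\times\ell}$ have all valuations divisible by $\ell$. Those that are locally trivial on $S$ form a subgroup of bounded index, and this subgroup is $\mathcal K_\ell$. Hence
\begin{equation}\label{eqn:cancel}
|\mathcal K_\ell|\gg|\mathcal C_\ell| .
\end{equation}

Put $h(\fn)=\prod_{\fp\mid\fn}(1+1/\Nm\fp)^{-1}$.

\begin{lemma}\label{lem:ideals}
Let $f$ be either $1$ or $h$, let $c\in\mathcal C_\ell$, and let $\fn$ be a nonzero integral ideal. There is a constant $Z_0$ such that, for $Z\ge Z_0(D_M\Nm\fn)^{10}$,
\[
\sum_{\fa}f(\fa)\gg\frac{r_M\,h(\fn)\,Z}{|\mathcal C_\ell|}.
\]
The sum is over squarefree ideals $\fa$ prime to $S$ and $\fn$, of class $c$, with $Z/2<\Nm\fa\le Z$.
\end{lemma}

\begin{proof}
A character $\xi$ of $\mathcal C_\ell$ is a Hecke character of finite order whose conductor has bounded norm. Summing over all squarefree $\fa$ prime to $S$ and $\fn$, write
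\[
\sum_\fa f(\fa)\xi(\fa)\Nm\fa^{-s}=L(s,\xi)E(s,\xi).
\]
For $\Re s\ge3/4$, the Euler factors of $E$ are $1+O(\Nm\fp^{-3/2})$ away from $S$ and $\fn$, and the others have absolute value at most $2$. So $E(s,\xi)$ is holomorphic and $O(\Nm\fn)$ there, and $E(1,1)\gg h(\fn)$.

Fix a nonzero smooth weight with values in $[0,1]$ and support in $(1/2,1)$. Detect the class $c$ by characters, apply Mellin inversion, and move the contour to $\Re s=3/4$. By the convexity bound, the weighted sum equals
\[
c_0\,\frac{r_ME(1,1)Z}{|\mathcal C_\ell|}+O\bigl(D_M\Nm\fn\,Z^{3/4}\bigr),
\]
where $c_0>0$ is the integral of the weight. We have $r_M\gg D_M^{-1/2}$ by the class number formula, and also $|\mathcal C_\ell|\ll D_M$ and $h(\fn)\ge1/\Nm\fn$. So the main term dominates in the stated range.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fiber}]
\emph{Step 1: homomorphisms over $M$.}
Let $x\in J$ be a uniformizer at every place above $3$ and at one place above $v_0$, and be $1$ elsewhere. Call $(\fa,\fb)$ \emph{admissible} if $\fa\fb$ is squarefree and prime to $S$, and $x\fa\fb^2$ is trivial in $\mathcal C_3$. An admissible pair gives $|\mathcal K_3|$ classes $\alpha\in M^\times/M^{\times3}$ congruent to $x\fa\fb^2$. Each such $\alpha$ is a cube at the places above $2$ and is not a cube at any place above $3$.

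For each $\alpha$, fix one $\rho_0:G_M\to\GL_2(\F_3)$ as in Theorem \ref{thm:embed}(1). Let $\fe_0$ be the product of the primes $w\notin S$ at which the character $\eta_w$ of that theorem is nontrivial. Let $\fe$ be squarefree and prime to $S$, with $\fe\fe_0$ trivial in $\mathcal C_2$. There are $|\mathcal K_2|$ classes $\gamma\in M^\times/M^{\times2}$ congruent to $\fe\fe_0$. Twist $\rho_0$ by the quadratic character of $\gamma$, and lift the result by Theorem \ref{thm:embed}(2) to
\[
\tilde\rho:G_M\to\AGL_2(\F_3).
\]
Its linear part has determinant $\chi$, and its image contains $\ASL_2(\F_3)$.

For $w\notin S$, the group $I_w$ has only one nontrivial quadratic character. Hence every element of $\tilde\rho(I_w)$ is conjugate to a linear map
\begin{equation}\label{eqn:inertia}
zu,\qquad z=\pm1,\quad u\text{ unipotent},\qquad
z=1\text{ if }w\nmid\fe,\quad u=1\text{ if }w\nmid\fa\fb .
\end{equation}
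The map $\tilde\rho$ determines $\alpha$, and then $\gamma$. So different choices give different homomorphisms.

\emph{Step 2: counting.}
Restrict to
\[
Y^{1/200}\le\Nm\fb\le Y^{1/100},\qquad
Y^{1/5}\le\Nm\fa\le Y^{1/4},\qquad
\Nm\fe\le Y/\Nm(\fa\fb).
\]
Apply Lemma \ref{lem:ideals} first to $\fe$, then dyadically to $\fa$ with $\fn=\fb$, and finally dyadically to $\fb$ with $f=h$. The bound on $D_M$ ensures that its hypothesis holds each time. By \eqref{eqn:cancel}, the number of $\tilde\rho$ obtained is
\[
\gg r_MY\sum_{(\fa,\fb)\text{ admissible}}\frac{|\mathcal K_3|}{\Nm(\fa\fb)}
\gg r_M^2\,Y\log Y\sum_{\fb}\frac{h(\fb)}{\Nm\fb}
\gg r_M^3\,Y(\log Y)^2 .
\]

\emph{Step 3: induction to $k$.}
Let $G_k$ act on $\{1,\dots,m\}$ through $\beta$. Choose $\tau_i\in G_k$ with $\tau_i(1)=i$ and $\tau_1=1$, and put $s_i=\operatorname{diag}(\chi(\tau_i),1)$. For $\sigma\in G_k$, let $\psi(\sigma)$ send the $i$-th coordinate of $V$ to the $\sigma(i)$-th by the affine map
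\[
s_{\sigma(i)}\;\tilde\rho\bigl(\tau_{\sigma(i)}^{-1}\sigma\tau_i\bigr)\;s_i^{-1}.
\]
This defines a homomorphism. Each of these maps has linear part of determinant $\chi(\sigma)$, so $\psi$ takes values in $G$ and lifts $\beta$. The action of $G_M$ on the first coordinate recovers $\tilde\rho$.

Inertia at $v_0$ lies in $\Ker(\beta)$. Its images in the $m$ copies of $\ASL_2(\F_3)^{\mathrm{ab}}\simeq C_3$ record the ramification of $\sqrt[3]{\alpha}$ at the $m$ places above $v_0$. By the choice of $x$, exactly one of them is nontrivial. Lemma \ref{lem:goursat} gives $\psi(\Ker\beta)=\ASL_2(\F_3)^m$, so $\psi$ is surjective.

\emph{Step 4: the discriminant.}
The prime $v_0$ and the primes dividing $|G|$ contribute a bounded factor. At any other prime $v$ of $k$, the group $\psi(I_v)$ is cyclic, and the discriminant exponent is $\ind(g)$ for a generator $g$.

For each $w\mid v$ in $M$, with ramification index $e_w$ and residue degree $f_w$, the element $g$ has $f_w$ cycles of length $e_w$ on the coordinates. After conjugation in $\AGL_2(\F_3)\wr S_m$, its restriction to such a cycle is a product of $e_w-1$ interchanges of two coordinates and one map \eqref{eqn:inertia} on a single coordinate. By Lemma \ref{lem:small}, an interchange has index $a$, and so does a transvection or $-1$ on one coordinate. Now \eqref{eqn:subadd} gives
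\[
\ind(g)\le a\sum_{w\mid v}f_w\bigl(e_w-1+\operatorname{ord}_w(\fa\fb\fe)\bigr).
\]
Therefore $\Disc(\psi)\ll\bigl(D_M\Nm(\fa\fb\fe)\bigr)^a\le(D_MY)^a$.
\end{proof}

\subsection{Field Counting: Varying the Quotient}
When $j(B)\ge2$, one more logarithm has to come from varying $M$. Fix a number field $F$ and $2\le j\le5$. By an $S_j$-extension we mean a degree $j$ extension $M/F$ whose Galois closure has group $S_j$. We quote two results.
\begin{enumerate}
\item[(A)] Prescribe the \'etale algebra $M\otimes_FF_w$ at finitely many places $w$. Then the number of such $S_j$-extensions with $D_M\le Z$ is asymptotic to a positive constant times $Z$ (Bhargava--Shankar--Wang \cite{BSW}).
\item[(B)] There is $c=c(F,j)>0$ with the following property. For all but $O(Z^{1/2})$ of the $S_j$-extensions with $D_M\le Z$, the function $\zeta_M/\zeta_F$ is holomorphic and nonzero on $|s-1|\le c$. This is a weak form of the main theorem of Lemke Oliver--Thorner--Zaman \cite{LTZ}.
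\end{enumerate}

\begin{lemma}\label{lem:residue}
For large $Z$, the non-exceptional fields in \textup{(B)} satisfy $r_M\ge(\log\log Z)^{-C}$, where $C=C(F,j)$.
\end{lemma}

\begin{proof}
Shrink $c$ so that $c\le1/4$ and $(s-1)\zeta_F(s)$ has no zero on the disc. The convexity bound then gives $\zeta_M/\zeta_F\ll Z$ on the disc. Let $f$ be the logarithm of $\zeta_M/\zeta_F$ that agrees with the Euler product for $\Re s>1$. On that part of the disc we have $|f(s)|\ll\log\frac{1}{\Re s-1}$. The Borel--Carath\'eodory inequality, centred at $1+c/4$, gives $|f(s)|\ll\log Z$ for $|s-1|\le c/4$.

Put $\delta=1/\log\log Z$, and consider the region $|s-1|<c/4$, $\Re s<1+\delta$. Seen from $s=1$, the circular part of its boundary has harmonic measure $O(\delta)$. The two-constants theorem gives
\[
|f(1)|\ll\log(1/\delta)\,(\log Z)^{O(\delta)}\ll\log\log\log Z .
\]
Since $r_M=r_Fe^{f(1)}$, the lemma follows.
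\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:constants} gives $a$, $b_M$ and $b_T$. Proposition \ref{prop:fiber}, applied to the given $\beta$, shows that $\chi$ lifts to a surjection onto $G$. Hence $b_W=b_T$. The same proposition, with $Y$ a small constant multiple of $X^{1/a}$, proves part (1).

Now let $j=j(B)\ge2$ and $m'=m/j$. The group $B$ lies in $(S_j\wr S_{m'})\times\{\pm1\}$ and contains $S_j^{m'}\times\{1\}$. So it is the full preimage of a subgroup $B'\subset S_{m'}\times\{\pm1\}$. The given $\beta$ induces a surjection $\beta':G_k\to B'$. Let $F/k$ be the corresponding field of degree $m'$. Fix distinct primes $v_0,v_1\nmid6$ of $k$ that split completely in $F$.

Consider the $S_j$-extensions $M/F$ in which inertia is generated by a transposition at one chosen place above $v_1$, while all other places above $v_0$ and $v_1$ split completely. The action of $G_k$ on the $k$-embeddings of $M$, together with $\chi$, gives a homomorphism $\beta_M:G_k\to B$ lifting $\beta'$. Inertia at $v_1$ maps to a transposition in one factor of $S_j^{m'}$. By Lemma \ref{lem:goursat}, $\beta_M(\Ker\beta')=S_j^{m'}$, so $\beta_M$ is surjective. Non-isomorphic extensions $M/F$ give different $\beta_M$.

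Let $T$ be a small constant multiple of $X^{1/a}$. For each such $M$ with $D_M\le T^{1/8000}$, apply Proposition \ref{prop:fiber} to $\beta_M$ with $Y=T/D_M$. We obtain
\[
N_k(G,X)\gg T(\log T)^2\sum_{D_M\le T^{1/8000}}\frac{r_M^3}{D_M}.
\]
By (A), (B) and Lemma \ref{lem:residue}, each sufficiently large dyadic range of $D_M$ contributes $\gg(\log\log T)^{-3C}$ to the sum. There are $\gg\log T$ such ranges. This proves part (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Part (1) follows from Lemma \ref{lem:constants} and Proposition \ref{prop:class}. If $b_W\ne b_M$, then some pair with $b(\pi,\phi)>b_M$ has a surjective lift $\psi$. By Proposition \ref{prop:class}, we may take $G=G_B$ with $m\ge3$, $\pi=\varepsilon$ and $\phi=\chi\neq1$. The projection of $\psi$ to $B$ is a surjection $\beta$ with $\varepsilon\circ\beta=\chi$. Since $B$ is solvable, $j(B)\le4$. So Theorem \ref{thm:main} applies.
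\end{proof}

\section{Embedding Pure Cubic Extensions}\label{sec:embed}
Let $M$ be any number field. We have $\GL_2(\F_3)=Q_8\rtimes P$, where $Q_8\subset\SL_2(\F_3)$ is the quaternion group and
\[
P=\left\{\begin{pmatrix}*&*\\0&1\end{pmatrix}\right\}\simeq S_3 .
\]
A Kummer cocycle $c_\alpha$ of $\alpha\in M^\times$ gives a homomorphism
\[
\rho_\alpha=\begin{pmatrix}\chi&c_\alpha\\0&1\end{pmatrix}:G_M\to P .
\]
Over $M$ or any of its completions, the image of $\rho_\alpha$ contains the unipotent subgroup $C_3\subset P$ if and only if $\alpha$ is not a cube in that field. For finite $w\nmid3$, the group $\rho_\alpha(I_w)$ is trivial if $3\mid\operatorname{ord}_w(\alpha)$, and is $C_3$ otherwise.

\begin{theorem}\label{thm:embed}
Suppose that $\alpha$ is a cube in $M_w$ for every $w\mid2$, and is not a cube in $M_w$ for any $w\mid3$.
\begin{enumerate}
\item There is a homomorphism $\rho:G_M\to\GL_2(\F_3)$ with the following properties. It is congruent to $\rho_\alpha$ modulo $Q_8$, and its image contains $\SL_2(\F_3)$. For each finite $w\nmid6$, its restriction to $I_w$ is conjugate to $\rho_\alpha\otimes\eta_w$ for some character $\eta_w:I_w\to\{\pm1\}$. Every quadratic twist of $\rho$ has the same properties.
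\item Every such $\rho$ lifts to some $\tilde\rho:G_M\to\AGL_2(\F_3)$ whose image contains $\ASL_2(\F_3)$, and for which $\tilde\rho|_{I_w}$ is conjugate to $\rho|_{I_w}$ at every finite $w\nmid3$.
\end{enumerate}
\end{theorem}

Both parts use one estimate. For a finite $\F_p[G_M]$-module $A$, let $\operatorname{Sel}(A)\subset H^1(M,A)$ consist of the classes that vanish at the infinite places and vanish on $I_w$ for every finite $w\nmid p$.

\begin{lemma}\label{lem:selmer}
Suppose that $\dim A=2$ and $A\simeq\Hom(A,\mu_p)$, and that $\dim H^0(M_w,A)=1$ at every real place. Then
\[
\dim\operatorname{Sel}(A)\ge[M:\Q]+\sum_{w\mid p}\dim H^0(M_w,A).
\]
\end{lemma}

\begin{proof}
Let $L_w\subset H^1(M_w,A)$ be the local conditions. In the Greenberg--Wiles formula \cite[(8.7.9)]{NSW}, the two global $H^0$ terms cancel by self-duality. Discarding the dual Selmer group, we get
\[
\dim\operatorname{Sel}(A)\ge\sum_w\bigl(\dim L_w-\dim H^0(M_w,A)\bigr).
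\]
The finite places $w\nmid p$ contribute $0$. The infinite places contribute $-[M:\Q]$ in total. By local duality and the local Euler characteristic formula, a place $w\mid p$ contributes $2[M_w:\Q_p]+\dim H^0(M_w,A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
(1) Let $G_M$ act on $Q_8$ by conjugation through $\rho_\alpha$, and put $A=Q_8/\{\pm1\}\simeq\F_2^2$. The group $P$ acts on $A$ as $\GL_2(\F_2)$. Thus $A$ is self-dual, $C_3$ has no nonzero fixed vector, and an involution fixes a line. Complex conjugations act as involutions, since $\det\rho_\alpha=\chi$.

Let $t$ be the number of places above $2$. At each of them the local image of $\rho_\alpha$ has order at most $2$, so $H^0(M_w,A)\ne0$. Lemma \ref{lem:selmer} gives
\begin{equation}\label{eqn:dim}
\dim\operatorname{Sel}(A)\ge[M:\Q]+t\ge2t .
\end{equation}

The obstruction to lifting a class to $H^1(M,Q_8)$ is its image under the connecting map
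\[
\partial:H^1(M,A)\to H^2(M,\{\pm1\})=\operatorname{Br}(M)[2].
\]
This map is quadratic: $\partial(0)=0$ and $\partial(y+y')=\partial(y)+\partial(y')+y\cup y'$, where the cup product comes from the commutator pairing \cite{Zar,PR}.

We claim that for $y\in\operatorname{Sel}(A)$, the class $\partial(y)$ vanishes at every $w\nmid2$. There are three cases.
\begin{itemize}
\item If $w$ is infinite, then $y_w=0$.
\item If $w$ is finite and $\alpha$ is not a cube in $M_w$, then $H^0(M_w,A)=0$. The group of unramified classes has the same order as $H^0(M_w,A)$, so again $y_w=0$.
\item If $w$ is finite and $\alpha$ is a cube in $M_w$, then $w\nmid3$ and $\rho_\alpha$ is unramified at $w$. So $\partial(y_w)$ is inflated from $H^2(\hat{\mathbb Z},\{\pm1\})=0$.
\end{itemize}

The local invariants of a Brauer class determine it and sum to zero. So $\partial(y)=0$ as soon as it vanishes at $t-1$ of the places above $2$. These are $t-1$ polynomial equations of degree at most $2$ on the $\F_2$-vector space $\operatorname{Sel}(A)$, and $y=0$ is a solution. By \eqref{eqn:dim} and the Chevalley--Warning theorem, there is a solution $y\ne0$. Lift it to a cocycle $\tilde y$ with values in $Q_8$, and put $\rho=\tilde y\,\rho_\alpha$.

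The group $\rho_\alpha(G_M)$ contains $C_3$ as a normal subgroup. Hence $A$ is irreducible and $H^1(\rho_\alpha(G_M),A)=0$. It follows that $y$ restricts to a surjection $\Ker(\rho_\alpha)\to A$. So the image of $\rho$ in $\GL_2(\F_3)/\{\pm1\}\simeq S_4$ contains $A_4$. Any subgroup of $\GL_2(\F_3)$ with this property contains an element of order $4$ of $Q_8$, hence $-1$, and hence $\SL_2(\F_3)$.

For finite $w\nmid6$, the class $y$ vanishes on $I_w$. So $\rho|_{I_w}$ and $\rho_\alpha|_{I_w}$ are conjugate modulo $\pm1$, which gives $\eta_w$. All the stated properties depend only on $\rho$ modulo $\pm1$, so they pass to quadratic twists.

(2) Let $G_M$ act on $W=\F_3^2$ through $\rho$. Since $\det\rho=\chi$, Lemma \ref{lem:selmer} applies with $p=3$ and gives a nonzero $y\in\operatorname{Sel}(W)$. A cocycle representing $y$ defines a lift $\tilde\rho$ to $W\rtimes\GL_2(\F_3)$.

The image of $\rho$ contains $-1$, so $H^1(\rho(G_M),W)=0$. Hence $y$ is nonzero on $\Ker(\rho)$. As $W$ is irreducible, the image of $\tilde\rho$ contains all translations, and therefore contains $\ASL_2(\F_3)$. For finite $w\nmid3$ the cocycle is a coboundary on $I_w$, so a translation conjugates $\tilde\rho|_{I_w}$ to $\rho|_{I_w}$.
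\end{proof}

\end{document}
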